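\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\G}{\mathscr G}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbin{\Box}}
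\newcommand{\CT}{\mathbb C^\times}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\TV}{\mathbf{2Vect}}
\newcommand{\mmod}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Fusion rules for arbitrary fusion 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We determine the product of any two simple objects in any fusion 2-category over $\mathbb C$, bosonic or fermionic. A simple object is labeled by two connected \'etale algebras and a braided equivalence between categories of local modules. The summands of a product correspond to the blocks of the tensor product of the two inner algebras, and our formula gives the complete label of each summand. In the group-theoretical case it becomes a fiber product of $G$-sets on which the cochains multiply. As applications, we decide which fusion 2-categories have a positive character, and we prove that the rational Grothendieck ring is semisimple exactly when that of the identity component is.
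\end{abstract}
\maketitle

\section{Introduction}
Let $\fC$ be a fusion 2-category over $\mathbb C$ \cite{DR}, with product $\bx$ and unit $I$. Let $\cB=\Omega\fC$ be the braided fusion category of endomorphisms of $I$. When $\cB$ is Tannakian, $\fC$ is one of the group-theoretical categories $\mathcal C(G,H,\pi,\psi)$ of D\'ecoppet and Yu \cite{DY}. In that case Lin, Wang and Zheng have decomposed the product of any two simple objects \cite[Thm.~3.1]{LWZ}. In this paper we decompose the product with no assumption on $\fC$.

The objects of $\fC$ model topological surfaces in a $(2+1)$-dimensional theory whose topological lines form $\cB$. The group-theoretical case is the one in which all of these lines are mutually transparent bosons. In general there are also fermions and anyons, and two surfaces may absorb lines that braid nontrivially with each other. Double cosets then no longer suffice to index the surfaces in a product.

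The classification of fusion 2-categories determines which connected components occur in a product \cite{Class}, but it does not identify the simple summands. Outside the group-theoretical case, most is known for $\Mod(\cB)$ with $\cB$ non-degenerate. There the simple objects are classified by two \'etale algebras and a braided equivalence \cite[Thm.~3.6]{DNO}. The equivalence attached to the two centers of an algebra goes back to \cite{FFRS}. Huston, Burnell, Jones and Penneys index the summands of a product by the idempotents of a convolution algebra \cite[Thm.~III.22]{HBJP}, and Nikshych computes all summands for $\cB=\cZ(\Vect_G)$ \cite{Nik}. Chinburg and Nikshych express the full center of a product as a convolution. They also compute the products in the successive quotients of a filtration, by decomposing $\cB_B\boxtimes_\cB\cB_{A'}$ for \'etale algebras $B$ and $A'$ \cite{CN}. We use that same decomposition, and Section~\ref{sec:semisimple} builds on their sandwich formula. Our contribution is to find the labels, and all summands of a product, when $\cB$ may be degenerate and $\fC$ may have many components.

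By a theorem of D\'ecoppet \cite{DecCenter}, every fusion 2-category can be presented by a braided functor $F\colon\cU\to\cM$ from a braided fusion category to a Drinfeld center. The category $\cB$ is then the centralizer of the image of $F$. We show that the simple objects are labeled by triples $(A,\Phi,B)$. Here $A$ and $B$ are connected \'etale algebras in $\cB$, and $\Phi\colon\cM_B^0\to\cM_A^0$ is a braided equivalence of categories of local modules, together with an isomorphism between the two functors from $\cU$. Our main result, Theorem~\ref{thm:main}, is the formula
\[
 X(A,\Phi,B)\bx X(A',\Phi',B')\simeq\mathop{\boxplus}_{p}\,
 X\bigl(\Phi(C_p),\ \Phi\,\Theta_p\,\Phi',\ \Phi'^{-1}(D_p)\bigr).
\]
The sum runs over the blocks $R_p$ of the algebra $B\otimes A'$. The algebras $C_p$ and $D_p$ are the two centers of $R_p$, and $\Theta_p$ is an explicit equivalence between their local modules. For group-theoretical categories the blocks are the double cosets of \cite{LWZ}, and Corollary~\ref{cor:group} gives the cochain of each summand as a plain product of two cochains. We reduce the labels to cochains only in that case. In general braided equivalences have to appear, since for non-degenerate $\cB$ the invertible objects of $\Mod(\cB)$ already form $\Aut^{\mathrm{br}}(\cB)$.

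Section~\ref{sec:applications} contains three applications. Theorem~\ref{thm:positive} says that $\fC$ has a positive character exactly when all maximal connected \'etale algebras in $\cB$ are isomorphic as objects. Theorem~\ref{thm:semisimple} says that semisimplicity of $K_0(\fC)\otimes\mathbb Q$ depends only on $\cB$, and that it holds whenever $\cB$ is symmetric. Finally, we give the multiplication tables of a bosonic and a fermionic family that are not group-theoretical.

\section{Simple objects and their \'etale triples}\label{sec:simples}

All categories are $\mathbb C$-linear and finite semisimple. We write $1_X$ for the identity 1-morphism of an object $X$. The number of simple summands of $X$ is $n(X)=\dim\End(1_X)$. An algebra $A$ in a braided fusion category $\cB$ is \emph{\'etale} if it is commutative and separable, and \emph{connected} if $\Hom(\one,A)=\mathbb C$. Its modules and its local modules form categories $\cB_A$ and $\cB_A^0$. Algebra maps between connected \'etale algebras are injective. A connected \'etale algebra $C$ with an algebra map $A\to C$ is the same as a connected \'etale algebra in $\cB_A^0$, and then $(\cB_A^0)_C^0=\cB_C^0$ \cite[\S3]{DMNO}.

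\subsection{The two algebras of an object}\label{sec:two-algebras}
In this subsection $\fD$ is a multifusion 2-category whose unit has simple summands $I_i$. Thus $\Omega\fD$ is the product of the braided fusion categories $\End(I_i)$. An object $X$ determines two tensor functors
\[
 l_X,r_X\colon\Omega\fD\longrightarrow\End(X),\qquad l_X(b)=b\bx1_X,\qquad r_X(b)=1_X\bx b .
\]
For every $f\colon X\to Y$ the interchanger gives isomorphisms $l_Y(b)f\cong f\,l_X(b)$, and similarly for $r$. Hence $l_X$ and $r_X$ are central functors, for opposite braidings. The \emph{left algebra} $\lambda_X$ and the \emph{right algebra} $\rho_X$ are the images of $1_X$ under their right adjoints:
\[
 \Hom(b,\lambda_X)=\Hom(l_X(b),1_X),\qquad \Hom(b,\rho_X)=\Hom(r_X(b),1_X).
\]
Both constructions take direct sums to products of algebras.

Suppose that $X$ is simple. Then $X\simeq I_i\bx X\bx I_j$ for a unique pair $(i,j)$. By \cite[Lem.~3.5]{DMNO}, $\lambda_X$ and $\rho_X$ are connected \'etale algebras in $\End(I_i)$ and $\End(I_j)$, and the modules over each of them form the image of the corresponding functor. We call either algebra \emph{trivial} if it is the unit of its factor. We call $X$ \emph{invertible} if $X\bx Y\simeq I_i$ and $Y\bx X\simeq I_j$ for some $Y$.

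\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] For all objects $X$ and $Y$ we have $n(X\bx Y)=\dim\Hom(\rho_X,\lambda_Y)$.
\item[(b)] A simple object is invertible if and only if its left and right algebras are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^\vee$ be a dual of $X$, with $\ev_X\colon X^\vee\bx X\to I$ and $\coev_X\colon I\to X\bx X^\vee$. The left and right adjoints of a 1-morphism $f$ are isomorphic, and we write $f^*$ for either. The equivalence $\End(Y)\simeq\Hom(I,Y\bx Y^\vee)$ sends $l_Y(b)$ to $\coev_Y\circ b$. The equivalence $\End(X)\simeq\Hom(X^\vee\bx X,I)$ sends $r_X(b)$ to $b\circ\ev_X$. By adjunction we obtain isomorphisms of objects
\begin{equation}\label{eq:bubbles}
 \lambda_Y\cong\coev_Y^*\circ\coev_Y,\qquad \rho_X\cong\ev_X\circ\ev_X^* .
\end{equation}
The equivalence $\End(X\bx Y)\simeq\Hom(X^\vee\bx X,Y\bx Y^\vee)$ sends the identity to $\coev_Y\circ\ev_X$. Therefore
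\[
 \End(1_{X\bx Y})\cong\End(\coev_Y\circ\ev_X)\cong\Hom(\ev_X\circ\ev_X^*,\,\coev_Y^*\circ\coev_Y),
\]
which proves (a).

If $X$ is invertible, then $l_X$ and $r_X$ are equivalences on $\End(I_i)$ and $\End(I_j)$, so both algebras are trivial. Conversely, suppose that both are trivial. The object $X^\vee$ is simple, so its two algebras are connected. By (a), $X\bx X^\vee$ and $X^\vee\bx X$ are simple. By \eqref{eq:bubbles}, $f=\coev_X\colon I_i\to X\bx X^\vee$ satisfies $f^*f\cong1_{I_i}$. Then $\End(ff^*)\cong\End(f^*f)=\mathbb C$, so $ff^*$ is simple. The counit is a nonzero map from $ff^*$ to the simple 1-morphism $1_{X\bx X^\vee}$, and hence is an isomorphism. Thus $\coev_X$ is an equivalence from $I_i$. The same argument applies to $\ev_X^*$.
\end{proof}

\subsection{\'Etale triples}\label{sec:triples}
We return to a fusion 2-category $\fC$ and put $\cB=\Omega\fC$. The component $\fC^0$ of the unit is monoidally equivalent to $\Mod(\cB)$ \cite[\S2.4]{DecWeak}, and we use the following model for it. There is an object $\langle R\rangle$ for each separable algebra $(R,m)$ in $\cB$, and 1-morphisms are bimodules. The object $\langle R\rangle$ is simple exactly when $R$ is indecomposable as an algebra. We have $\langle R\rangle\bx\langle S\rangle=\langle R\otimes S\rangle$, where the multiplication of $R\otimes S$ uses the braiding $c_{S,R}$.

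In this model $l_{\langle R\rangle}(b)=b\otimes R$, with left action defined through $c_{R,b}$. Likewise $r_{\langle R\rangle}(b)=R\otimes b$, with right action defined through $c_{b,R}$. A bimodule map from either of these to $R$ is determined by its restriction to $b$. It follows that the left and right algebras of $\langle R\rangle$ are the two \emph{centers} $C(R)$ and $D(R)$ of $R$. These are the largest subobjects of $R$ such that
\begin{equation}\label{eq:centers}
 m\circ c=m\ \text{ on }R\otimes C(R),\qquad m\circ c=m\ \text{ on }D(R)\otimes R .
\end{equation}

For a connected \'etale algebra $A$, the multiplication is an algebra map, and it makes $\langle A\rangle$ into an algebra $T_A$ in $\fC$. Viewed in $\Mod(\cB)$, this algebra is the fusion category $\cB_A$, so it is separable \cite[\S1.3]{DecCenter}. Bimodules between separable algebras have an associative and unital relative tensor product. Moreover, the $T$-$T$ bimodules over a separable algebra $T$ form a multifusion 2-category; see \cite{DecMorita} and \cite[Thm.~1.4.1]{DecCenter}. Taking $T=T_A\boxplus T_B$, we can apply Section~\ref{sec:two-algebras} to $T_A$-$T_B$ bimodules. The following lemma is proved in Appendix~\ref{app:modules}.

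\begin{lemma}\label{lem:modules}
Let $A$ and $B$ be connected \'etale algebras in $\cB$.
\begin{enumerate}
\item[(a)] A $T_A$-$T_B$ bimodule is the same as an object $X$ of $\fC$ with algebra maps $\alpha\colon A\to\lambda_X$ and $\beta\colon B\to\rho_X$. The bimodule 1-morphisms from $X$ to $Y$ form a full subcategory of $\Hom(X,Y)$. An equivalence $X\to Y$ lies in this subcategory exactly when the induced isomorphisms $\lambda_X\cong\lambda_Y$ and $\rho_X\cong\rho_Y$ respect the maps from $A$ and $B$.
\item[(b)] The endomorphisms of the regular bimodule $T_A$ form the braided category $\cB_A^0$. The left and right algebras of the bimodule $(X,\alpha,\beta)$ are $\lambda_X$ and $\rho_X$, regarded as algebras in $\cB_A^0$ and $\cB_B^0$ through $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{def:triple}
A \emph{label} from $B$ to $A$ is an equivalence class of invertible $T_A$-$T_B$ bimodules. Labels form a groupoid $\G$ under relative tensor product. An \emph{\'etale triple} $(A,\Phi,B)$ consists of two connected \'etale algebras in $\cB$ and a label $\Phi$ from $B$ to $A$. We denote the underlying object of $\Phi$ by $X(A,\Phi,B)$.
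\end{definition}

An algebra isomorphism $\sigma\colon B\to A$ gives the label $[\sigma]=(T_A,\id,\sigma)$. Composing a bimodule with such a label changes its structure map by $\sigma^{\pm1}$ and keeps its underlying object. A label $\Phi$ from $B$ to $A$ induces, by conjugation, a braided equivalence $\Phi_*\colon\cB_B^0\to\cB_A^0$. It is characterized by $l_\Phi\circ\Phi_*\cong r_\Phi$.

\begin{proposition}\label{prop:classification}
The object $X(A,\Phi,B)$ is simple, with left algebra $A$ and right algebra $B$. Every simple object of $\fC$ arises in this way. Two triples $(A,\Phi,B)$ and $(A',\Phi',B')$ give equivalent objects if and only if
\begin{equation}\label{eq:equivalence}
 \Phi'=[\sigma]\,\Phi\,[\tau]^{-1}
\end{equation}
for some algebra isomorphisms $\sigma\colon A\to A'$ and $\tau\colon B\to B'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:modules}(a), a bimodule $(X,\alpha,\beta)$ is simple exactly when $X$ is simple. By Lemmas~\ref{lem:modules}(b) and~\ref{lem:count}(b), it is invertible exactly when, in addition, $\alpha$ and $\beta$ are isomorphisms. This proves the first statement. For the second, take $\alpha$ and $\beta$ to be identities.

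An equivalence between the underlying objects of two labels induces isomorphisms of their left algebras and of their right algebras. Call these $\sigma$ and $\tau$. By Lemma~\ref{lem:modules}(a), the equivalence is a bimodule map from $[\sigma]\Phi[\tau]^{-1}$ to $\Phi'$. Conversely, \eqref{eq:equivalence} does not change the underlying object.
\end{proof}

\subsection{Labels as braided equivalences}\label{sec:model}
The functor $\Phi_*$ does not determine $\Phi$. In $\mathbf{2Rep}(H)$, for instance, it does not see the cocycle of an invertible object. To record the whole label we use a larger braided category.

Let $\cP$ be a fusion category with Drinfeld center $\cM$. We identify $\cM$, as a braided category, with the endomorphisms of the unit in the 2-category $\Bimod(\cP)$ of bimodule categories. Let $\cU$ be a braided fusion category and let $F\colon\cU\to\cM$ be a braided tensor functor, not necessarily fully faithful. Define $\fC(F)$ as follows. An object is a $\cP$-bimodule category with a monoidal natural isomorphism $\eta$ between the right and the left action of $\cU$ by bimodule functors. The 1-morphisms are the bimodule functors that commute with $\eta$. The product is $\boxtimes_\cP$, equipped with the composite of the two isomorphisms.

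This is the 2-category of bimodules over the separable algebra $\cP$ in $\Mod(\cU)$; see \cite{BJS} and \cite[\S1.3]{DecCenter}. (Some conventions reverse the braiding of $\cU$ here, which is immaterial.) D\'ecoppet has shown that every fusion 2-category is Morita equivalent to some $\Mod(\cU)$ \cite[\S4]{DecCenter}. It therefore consists of the bimodules over an indecomposable multifusion category with a central functor from $\cU$ \cite[\S1.4]{DecCenter}, and we may replace that category by a diagonal corner. Hence \emph{every fusion 2-category is equivalent to some $\fC(F)$}.

An endomorphism of the unit of $\Bimod(\cP)$ commutes with $\eta$ exactly when it centralizes $F(\cU)$. So $\cB=\Omega\fC(F)$ is the centralizer of $F(\cU)$ in $\cM$. For a connected \'etale algebra $A\in\cB$, the free module on $F(u)$ is local, and we obtain a braided functor $F_A\colon\cU\to\cM_A^0$. An \emph{equivalence under $\cU$} is a pair
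\[
 \Phi\colon\cM_B^0\longrightarrow\cM_A^0,\qquad \eta\colon\Phi F_B\longrightarrow F_A,
\]
consisting of a braided equivalence and a monoidal natural isomorphism. Two such pairs are isomorphic if some monoidal natural isomorphism $\Phi\cong\Phi'$ carries $\eta$ to $\eta'$.

\begin{theorem}\label{thm:labels}
In $\fC(F)$, the labels from $B$ to $A$ correspond bijectively to the isomorphism classes of equivalences $\cM_B^0\to\cM_A^0$ under $\cU$. The correspondence preserves composition and takes $[\sigma]$ to transport of modules along $\sigma$. The functor $\Phi_*$ is the restriction of $\Phi$ to $\cB_B^0$.
\end{theorem}

\begin{proof}
The algebra $T_A$ is the category $\cP_A$ of $A$-modules in $\cP$. Its center is $\cM_A^0$ by Schauenburg's theorem \cite[Cor.~4.5]{Sch}, so it is an indecomposable multifusion category. Since $T_A$ and $T_B$ are algebras over $\cP$, a $T_A$-$T_B$ bimodule in $\fC(F)$ is a $\cP_A$-$\cP_B$ bimodule in $\Mod(\cU)$. Thus it is a bimodule category $X$ with a monoidal isomorphism $\eta\colon rF_B\to lF_A$. Here $l$ and $r$ are the actions of $\cM_A^0$ and $\cM_B^0$ on $X$ by bimodule functors.

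If $(X,\eta)$ is invertible, then so is $X$. If $X$ is invertible, then $l$ and $r$ are equivalences. Their restrictions to $\cB_A^0$ and $\cB_B^0$ are then fully faithful, so $(X,\eta)$ is invertible by Lemma~\ref{lem:count}(b).

We now apply \cite[Thm.~1.1]{ENO}. It states that $X\mapsto l^{-1}r$ is an equivalence between two groupoids, compatible with composition. The first consists of invertible bimodule categories and isomorphism classes of bimodule equivalences. The second consists of braided equivalences of the centers and monoidal natural isomorphisms. The statement is Morita invariant, so it applies to $\cP_A$ and $\cP_B$. Put $\Phi=l^{-1}r$. Since $l$ is an equivalence, $\eta$ is the same as a monoidal isomorphism $\Phi F_B\to F_A$. A bimodule equivalence commutes with these isomorphisms exactly when the corresponding $\Phi\cong\Phi'$ does. This gives the bijection, and the remaining statements follow from $l\Phi\cong r$.
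\end{proof}

We have $\FPdim\cM_A^0=\FPdim\cM/\FPdim(A)^2$ \cite[Cor.~3.32]{DMNO}. Consequently every \'etale triple, in any fusion 2-category, satisfies
\begin{equation}\label{eq:level}
 \FPdim A=\FPdim B .
\end{equation}
In particular, the invertible objects of $\fC(F)$ form the group of autoequivalences of $\cM$ under $\cU$.

\section{The product of two \'etale triples}\label{sec:product}

\subsection{The summands}\label{sec:summands}
Let $(A,\Phi,B)$ and $(A',\Phi',B')$ be \'etale triples. Write
\begin{equation}\label{eq:blocks}
 B\otimes A'=\prod_pR_p,\qquad C_p=C(R_p),\qquad D_p=D(R_p),
\end{equation}
where the \emph{blocks} $R_p$ are indecomposable algebras. By Lemma~\ref{lem:count}(a), applied to $T_B\bx T_{A'}$, there are $\dim\Hom(B,A')$ blocks. They are therefore cut out by the minimal idempotents of the algebra $\Hom(\one,B\otimes A')$. By \eqref{eq:centers} and commutativity, the factor $B$ lies in $C(B\otimes A')$ and the factor $A'$ lies in $D(B\otimes A')$. Projecting to a block gives algebra maps
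\begin{equation}\label{eq:maps}
 B\longrightarrow C_p,\qquad A'\longrightarrow D_p .
\end{equation}

Suppose that $\fC=\fC(F)$, and regard labels as equivalences under $\cU$. By \eqref{eq:maps}, $C_p$ is a connected \'etale algebra in $\cB_B^0$. So $\Phi(C_p)$ is a connected \'etale algebra over $A$, and $\Phi$ carries local $C_p$-modules to local $\Phi(C_p)$-modules. Extending scalars in $\eta$ makes this functor an equivalence under $\cU$. In the same way, $\Phi'$ carries local $\Phi'^{-1}(D_p)$-modules to local $D_p$-modules.

To pass from $D_p$ to $C_p$, we define $\Theta_p\colon\cM_{D_p}^0\to\cM_{C_p}^0$ by an isomorphism of $R_p$-bimodules in $\cM$,
\begin{equation}\label{eq:theta}
 R_p\otimes_{D_p}W\;\cong\;\Theta_p(W)\otimes_{C_p}R_p .
\end{equation}
The two sides are regarded as quotients of the bimodules $R_p\otimes W$ and $\Theta_p(W)\otimes R_p$ described before \eqref{eq:centers}. For $W=F_{D_p}(u)$, the braiding $R_p\otimes F(u)\to F(u)\otimes R_p$ is a bimodule map, because $R_p$ centralizes $F(u)$. It supplies the isomorphism $\Theta_pF_{D_p}\cong F_{C_p}$.

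\begin{theorem}\label{thm:main}
Let $\fC=\fC(F)$ be any fusion 2-category, and let $(A,\Phi,B)$ and $(A',\Phi',B')$ be \'etale triples. For each block in \eqref{eq:blocks}, formula \eqref{eq:theta} defines an equivalence $\Theta_p$ under $\cU$, and
\begin{equation}\label{eq:main}
 X(A,\Phi,B)\bx X(A',\Phi',B')\simeq\mathop{\boxplus}_p\,
 X\bigl(\Phi(C_p),\ \Phi\,\Theta_p\,\Phi',\ \Phi'^{-1}(D_p)\bigr).
\end{equation}
The label of the summand indexed by $p$ is the composite
\[
 \cM^0_{\Phi'^{-1}(D_p)}\xrightarrow{\ \Phi'\ }\cM^0_{D_p}\xrightarrow{\ \Theta_p\ }\cM^0_{C_p}\xrightarrow{\ \Phi\ }\cM^0_{\Phi(C_p)} .
\]
\end{theorem}

Each summand in \eqref{eq:main} is simple. The multiplicity of a given simple object is therefore the number of blocks whose triple is related to its triple by \eqref{eq:equivalence}. We first prove the formula for bimodules, where no presentation of $\fC$ is needed.

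\subsection{The formula for bimodules}\label{sec:intrinsic}
An algebra map $j\colon B\to C$ of connected \'etale algebras makes $T_C$ into the $T_B$-$T_C$ bimodule $(T_C,j,\id)$. Tensoring with it over $T_C$ is restriction of scalars along $j$.

\begin{lemma}\label{lem:restriction}
Let $\Phi$ be a label from $B$ to $A$, and let $B\to C$ be as above. The underlying object of $\Phi\bx_{T_B}T_C$ is simple, with left algebra $\Phi_*C$ and right algebra $C$. It thus defines a label $\Phi_C$ from $C$ to $\Phi_*C$, which agrees with $\Phi\bx_{T_B}T_C$ as a right $T_C$-module.
\end{lemma}

\begin{proof}
Both centers of $C$ are $C$. By Lemma~\ref{lem:modules}(b), the $T_B$-$T_C$ bimodule $T_C$ has left algebra $C\in\cB_B^0$ and trivial right algebra. The functor $\Phi\bx_{T_B}-$ is an equivalence from $T_B$-$T_C$ bimodules to $T_A$-$T_C$ bimodules. It commutes with $r$, and it takes $l(V)$ to $l(\Phi_*V)$ for $V\in\cB_B^0$. So $\Phi\bx_{T_B}T_C$ is a simple bimodule with left algebra $\Phi_*C$ and trivial right algebra. By Lemma~\ref{lem:modules}(b), the left algebra of its underlying object is $\Phi_*C$, and the structure map from $C$ to the right algebra is an isomorphism. The invertibility criterion in the proof of Proposition~\ref{prop:classification} now applies.
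\end{proof}

Symmetrically, a label $\Phi'$ from $B'$ to $A'$ and a map $A'\to D$ give a label ${}_D\Phi'$ from $\Phi'^{-1}_*D$ to $D$, carried by $T_D\bx_{T_{A'}}\Phi'$. For a block in \eqref{eq:blocks}, the simple object $\langle R_p\rangle$ has left algebra $C_p$ and right algebra $D_p$. Hence $\widetilde\Theta_p=(\langle R_p\rangle,\id,\id)$ is a label from $D_p$ to $C_p$.

\begin{proposition}\label{prop:intrinsic}
In any fusion 2-category,
\[
 X(A,\Phi,B)\bx X(A',\Phi',B')\simeq\mathop{\boxplus}_p\,
 X\bigl(\Phi_*C_p,\ \Phi_{C_p}\circ\widetilde\Theta_p\circ{}_{D_p}\Phi',\ \Phi'^{-1}_*D_p\bigr).
\]
If $R_p$ is commutative, then $C_p=D_p=R_p$ and $\widetilde\Theta_p$ is the identity label.
\end{proposition}

\begin{proof}
By unitality and associativity of the relative tensor product,
\begin{equation}\label{eq:insert}
 \Phi\bx\Phi'\simeq\Phi\bx_{T_B}(T_B\bx T_{A'})\bx_{T_{A'}}\Phi' .
\end{equation}
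The middle term has underlying object $\langle B\otimes A'\rangle=\boxplus_p\langle R_p\rangle$. Its left structure map is adjoint to $m\otimes\id\colon B\otimes B\otimes A'\to B\otimes A'$, and its right structure map is adjoint to $\id\otimes m$. These are the inclusions of the two tensor factors, whose components are the maps \eqref{eq:maps}. By Lemma~\ref{lem:modules}(a), the middle term is therefore the direct sum of the bimodules obtained from the $\widetilde\Theta_p$ by restriction of scalars:
\begin{equation}\label{eq:mackey}
 T_B\bx T_{A'}\simeq\mathop{\boxplus}_p\ T_{C_p}\bx_{T_{C_p}}\widetilde\Theta_p\bx_{T_{D_p}}T_{D_p}.
\end{equation}
Substitute \eqref{eq:mackey} in \eqref{eq:insert}. After rebracketing, the term indexed by $p$ is
\[
 (\Phi\bx_{T_B}T_{C_p})\bx_{T_{C_p}}\widetilde\Theta_p\bx_{T_{D_p}}(T_{D_p}\bx_{T_{A'}}\Phi').
\]
By Lemma~\ref{lem:restriction}, its underlying object is that of the composite label $\Phi_{C_p}\circ\widetilde\Theta_p\circ{}_{D_p}\Phi'$. If $R_p$ is commutative, then $\widetilde\Theta_p$ is the regular bimodule of $T_{R_p}$.
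\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to translate the three labels in Proposition~\ref{prop:intrinsic} by Theorem~\ref{thm:labels}. We omit the index $p$.

Let $X$ be the $\cP_A$-$\cP_B$ bimodule category of $\Phi$. The label $\Phi_C$ is carried by $X\boxtimes_{\cP_B}\cP_C$. This is the category of modules in $X$ over the monad $r(C)\cong l(\Phi(C))$. For such a module $x$ and for $V\in\cM_C^0$, the isomorphism $r(V)\cong l(\Phi(V))$ respects the actions of this monad. It therefore descends to the coequalizers, and gives
\[
 x\triangleleft_CV\;\cong\;\Phi(V)\triangleright_{\Phi(C)}x ,
\]
naturally and monoidally in $V$. So the braided equivalence of $\Phi_C$ is $V\mapsto\Phi(V)$. On a free module $V=F_C(u)$, the isomorphism $\eta$ of $X\boxtimes_{\cP_B}\cP_C$ is the one induced by $\eta$ on $X$. This is the extension of scalars used in Section~\ref{sec:summands}. The same argument identifies ${}_D\Phi'$.

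For $\widetilde\Theta$, we view $\langle R\rangle$ in the fusion 2-category $\Bimod(\cP)$, where its endomorphisms are the $R$-bimodules in $\cM$. By formula \eqref{eq:extension} of the appendix and its mirror image, $V\in\cM_C^0$ acts from the left as $V\otimes_CR$, and $W\in\cM_D^0$ acts from the right as $R\otimes_DW$. Since $\widetilde\Theta$ is invertible, each action is an equivalence onto the category of $\cP_C$-$\cP_D$ bimodule endofunctors. By Lemma~\ref{lem:modules}(a), that category is a full subcategory of the $R$-bimodules. Hence \eqref{eq:theta} has a solution, unique up to unique isomorphism, and $\Theta=l^{-1}r$ is the braided equivalence of $\widetilde\Theta$.

Finally, the bimodule $R$ is a 1-morphism $I\to\langle R\rangle$ in $\fC(F)$, so it commutes with $\eta$. This says that $\eta$ on $\langle R\rangle$ is the composite of interchangers
\[
 r(F(u))\circ R\cong R\circ F(u)\cong l(F(u))\circ R,
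\]
which is the braiding $R\otimes F(u)\to F(u)\otimes R$. Thus $\widetilde\Theta_p$ corresponds to $\Theta_p$. Since Theorem~\ref{thm:labels} preserves composition, Proposition~\ref{prop:intrinsic} becomes \eqref{eq:main}. \qed

\begin{remark}\label{rem:known}
The functor $\Vect\to\cZ(\Vect_G)$ presents the 2-category studied in \cite{Nik}. The functor $\cB^{\mathrm{rev}}\to\cZ(\cB)$ presents $\Mod(\cB)$ for any braided fusion category $\cB$. If $\cB$ is non-degenerate, then $\cM_A^0=\cB_A^0\boxtimes\cB^{\mathrm{rev}}$, and a label is just a braided equivalence $\cB_B^0\to\cB_A^0$. In this case our triples are those of \cite{DNO}, and $\Theta_p$ is the equivalence of \cite{FFRS}. The blocks for which both maps \eqref{eq:maps} are isomorphisms then give the transition matrices of \cite{CN}.
\end{remark}

\subsection{Double cosets and cochains}\label{sec:cosets}
Let $\Rep(K)$ be the maximal Tannakian subcategory of the symmetric center of $\cB$. Then $\cB$ is the equivariantization $\cA^K$ of a braided fusion category $\cA$ \cite[\S4]{DGNO}. The category $\cA$ is non-degenerate if $\fC$ is bosonic, and its symmetric center is $\mathbf{sVect}$ if $\fC$ is fermionic. It is the braided category in the classification data of \cite{Class}.

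A connected \'etale algebra in $\cB$ is an equivariant \'etale algebra in $\cA$ whose connected factors are permuted transitively. It thus has the form $\Ind_L^K\mathsf a$, where $L\le K$ and $\mathsf a$ is an $L$-equivariant connected \'etale algebra in $\cA$.

\begin{corollary}\label{cor:cosets}
Let $B=\Ind_L^K\mathsf b$ and $A'=\Ind_{L'}^K\mathsf a$. The summands of \eqref{eq:main} are indexed by a double coset $x\in L\backslash K/L'$ together with an orbit of $L\cap xL'x^{-1}$ on the blocks of $\mathsf b\otimes{}^x\mathsf a$. If $\mathsf r$ is a block in this orbit and $J$ is its stabilizer, then
\[
 R_p=\Ind_J^K\mathsf r,\qquad C_p=\Ind_J^KC(\mathsf r),\qquad D_p=\Ind_J^KD(\mathsf r).
\]
If $\cB$ is symmetric, then there is one summand for each double coset, and every $\Theta_p$ is an identity.
\end{corollary}

\begin{proof}
In $\cA$, the algebra $B\otimes A'$ is the product of the algebras ${}^y\mathsf b\otimes{}^{y'}\mathsf a$ over $K/L\times K/L'$. Its blocks in $\cA^K$ are the $K$-orbits of its blocks in $\cA$, which gives the indexing and $R_p$. The forgetful functor is braided, faithful and exact, so it preserves the centers \eqref{eq:centers}. If $\cB$ is symmetric, then $\cA$ is $\Vect$ or $\mathbf{sVect}$, and $\mathsf a=\mathsf b=\one$.
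\end{proof}

Now let $\fC=\mathcal C(G,H,\pi,\psi)=\Bimod_{\TV_G^\pi}(\Vect_H^\psi)$, where $\dd\psi=\pi|_H$. We use normalized cochains with values in $\CT$, and the associator convention of \cite{DY,LWZ}. Put $Y=G/H$, and write $S\mmod G$ for the action groupoid of a $G$-set $S$. Restriction of cochains from $Y\mmod G$ to $H$ is a surjective quasi-isomorphism, so its kernel is acyclic. We can therefore extend $\psi$ to a 3-cochain $\Psi$ on $Y\mmod G$ with $\dd\Psi=\pi$. A \emph{decorated span} is a finite $G$-set $S$ with $G$-maps $s,t\colon S\to Y$ and a 2-cochain $\phi$ on $S\mmod G$ such that
\[
 \dd\phi=s^*\Psi/t^*\Psi .
\]

\begin{corollary}\label{cor:group}
The simple objects of $\mathcal C(G,H,\pi,\psi)$ correspond to transitive decorated spans, up to isomorphisms of spans and coboundaries. Their product is
\begin{equation}\label{eq:span}
 X(S,\phi)\bx X(S',\phi')\simeq\mathop{\boxplus}_{O}\,X\bigl(O,\ \phi|_O\cdot\phi'|_O\bigr),
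\end{equation}
where $O$ runs over the $G$-orbits of $S\times_YS'$, and the two cochains are pulled back along the projections.
\end{corollary}

\begin{proof}
For a $G$-map $S\to Y$, let $P_S$ be the category of vector spaces graded by the arrows of $S\mmod G$, with associator pulled back from $\Psi$. It is an algebra in $\TV_G^\pi$. The corner of $P_Y$ at the base point is $\Vect_H^\psi$, so $\fC\simeq\Bimod(P_Y)$. In this presentation $\cB$ consists of the $G$-equivariant vector bundles on $Y$. Its connected \'etale algebras are the function algebras $A=\Fun(S)$ of transitive $G$-sets over $Y$, and $T_A=P_S$.

Let $X$ be an invertible $P_S$-$P_{S'}$ bimodule. Both algebras contain an invertible object in every degree $g\in G$. So $X$ is induced on either side from its part $X_1$ of degree $1$, and taking the part of degree $1$ commutes with relative tensor products. It follows that $X_1$ is an invertible bimodule between $\Vect^{\oplus S}$ and $\Vect^{\oplus S'}$. Its matrix of ranks has a nonnegative integral inverse, and hence is a permutation matrix. The sum of the simple objects of $X_1$ therefore generates $X$ freely on both sides. Thus $X$ comes from a degree-preserving tensor equivalence $P_{S'}\to P_S$.

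Such an equivalence consists of a $G$-bijection $S'\cong S$ and a tensor structure $\phi$, and its coherence equation is $\dd\phi=s^*\Psi/t^*\Psi$. Every invertible object of degree $1$ in $P_S$ is isomorphic to the unit. So two equivalences give the same label exactly when they are monoidally isomorphic, that is, when their bijections agree and their cochains differ by a coboundary. Proposition~\ref{prop:classification} now gives the first statement.

Composition of labels multiplies the cochains, and the operation of Lemma~\ref{lem:restriction} pulls them back. The blocks of $\Fun(S)\otimes\Fun(S')$ are the commutative algebras $\Fun(O)$. Hence Proposition~\ref{prop:intrinsic} gives \eqref{eq:span}.
\end{proof}

Choose base points of $S$ and $S'$ over $(H,gH)$ and $(H,fH)$, with stabilizers $L$ and $L'$. The orbits in \eqref{eq:span} are then indexed by $x\in(g^{-1}Lg)\backslash H/L'$. The orbit of $x$ contains a point over $(H,gxfH)$ with stabilizer $L\cap gxL'x^{-1}g^{-1}$. So \eqref{eq:span} is the rule of \cite[Thm.~3.1]{LWZ} in other coordinates. No correction factors appear here, because $\pi$ has been absorbed in $\Psi$ and the cochains are defined on whole groupoids.

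\section{Applications of the product formula}\label{sec:applications}

Let $K_0(\fC)$ be the ring with basis the equivalence classes of simple objects and with product $\bx$. By \eqref{eq:main}, each summand of a product $X\bx Y$ of simple objects has a left algebra containing $\lambda_X$ and a right algebra containing $\rho_Y$. There are finitely many connected \'etale algebras in $\cB$ up to isomorphism, since each is the left algebra of a simple object.

\subsection{Positive characters}
A \emph{positive character} is a unital ring homomorphism $K_0(\fC)\to\mathbb R$ that is positive on all simple objects. A group-theoretical category has exactly one \cite[Cor.~4.1]{LWZ}. We call a connected \'etale algebra $A$ \emph{maximal} if $\one$ is the only connected \'etale algebra in $\cB_A^0$. Write $h(A,B)=\dim\Hom_\cB(A,B)$.

\begin{theorem}\label{thm:positive}
A fusion 2-category $\fC$ has a positive character if and only if all maximal connected \'etale algebras in $\Omega\fC$ are isomorphic as objects. The character is then unique. It is given by $d(X)=h(\rho_X,C)$, where $C$ is any maximal algebra.
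\end{theorem}

\begin{proof}
The equivalence $\Phi_*$ shows that the left algebra of a simple object is maximal exactly when its right algebra is. Call such objects \emph{extremal}. If $W$ is extremal, then so is every summand of $X\bx W$, for any $X$.

Suppose that all maximal algebras are isomorphic to $C$ as objects, and define $d$ by the stated formula. It is additive and positive, and $d(I)=1$. If $W$ is a sum of extremal objects, Lemma~\ref{lem:count}(a) gives $n(X\bx W)=d(X)\,n(W)$. Therefore
\[
 d(X\bx Y)=n(X\bx Y\bx T_C)=d(X)\,n(Y\bx T_C)=d(X)\,d(Y).
\]

Conversely, let $\delta$ be a positive character. For maximal $A$ and $B$, let $\cW_{AB}$ be the set of classes of simple objects with left algebra $A$ and right algebra $B$. It contains the summands of $T_A\bx T_B$, so it is not empty. The product of an element of $\cW_{AB}$ and an element of $\cW_{A'B'}$ is a sum of $h(B,A')$ elements of $\cW_{AB'}$.

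Take $W,W'\in\cW_{AB}$. If $W$ maximizes $\delta$ on $\cW_{AB}$, then $\delta(W)\delta(W')\le h(B,A)\,\delta(W)$. If $W$ minimizes $\delta$, the opposite inequality holds. Hence $\delta$ takes the constant value $h(A,B)$ on $\cW_{AB}$. Multiplying an element of $\cW_{AB}$ by an element of $\cW_{BA}$ now gives
\[
 h(A,B)^2=h(A,A)\,h(B,B).
\]
This is the case of equality in the Cauchy--Schwarz inequality, so the classes of $A$ and $B$ in $K_0(\cB)$ are proportional. Each contains $\one$ once, so $A\cong B$ as objects. It follows that $\delta=h(C,C)$ on all extremal objects. Applying $\delta$ to $X\bx T_C$ gives $\delta(X)=n(X\bx T_C)=d(X)$.
\end{proof}

For $\cB=\Rep(H)$ we have $C=\Fun(H)$, and we recover the value $|H|/|L|$ of \cite{LWZ}. A positive character also exists whenever $\cB$ is super-Tannakian. There is none when $\cB=\cZ(\Vect_{C_2})$, because its two Lagrangian algebras are different objects.

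\subsection{Semisimplicity of the Grothendieck ring}\label{sec:semisimple}
In this subsection we keep one algebra from each isomorphism class as an object of $\G$. The group $\Aut(A)$ is finite, because distinct automorphisms give distinct blocks of $A\otimes A$. So $\G$ is a finite groupoid, by Proposition~\ref{prop:classification}. In its groupoid algebra put
\[
 e_A=\frac1{|\Aut(A)|}\sum_{\sigma\in\Aut(A)}[\sigma],\qquad e=\sum_Ae_A,\qquad \cH=e\,\mathbb Q[\G]\,e .
\]
The algebra $\cH$ is semisimple. Let $\omega\in\mathbb Q[\G]$ be the sum, with multiplicities, of all invertible summands of all the bimodules $T_B\bx T_{A'}$. These bimodules are unchanged by twisting with $\Aut(B)$ and $\Aut(A')$, so $\omega\in\cH$.

\begin{theorem}\label{thm:semisimple}
For any fusion 2-category $\fC$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K_0(\fC)\otimes\mathbb Q$ is semisimple.
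\item[(ii)] $\omega$ is invertible in $\cH$.
\item[(iii)] $K_0(\Mod(\Omega\fC))\otimes\mathbb Q$ is semisimple.
\end{enumerate}
When they hold, $K_0(\fC)\otimes\mathbb Q\cong\cH$. They hold whenever any two connected \'etale algebras in $\Omega\fC$ centralize each other, and in particular whenever $\Omega\fC$ is symmetric.
\end{theorem}

\begin{proof}
Put $\mathsf K=K_0(\fC)\otimes\mathbb Q$. Call the number in \eqref{eq:level} the \emph{level} of a triple. Labels preserve the level, so $\cH=\prod_t\cH_t$ and $\omega=\sum_t\omega_t$. The simple objects of level at least $t$ span an ideal $\mathsf K_{\ge t}$, and those of level greater than $t$ span an ideal $\mathsf K_{>t}$. By Proposition~\ref{prop:classification}, the map $X(A,\Phi,B)\mapsto e\Phi e$ is a linear isomorphism $\mathsf K_{\ge t}/\mathsf K_{>t}\to\cH_t$.

In a product of two objects of level $t$, the summand indexed by $p$ has level $\FPdim C_p=\FPdim D_p$. This equals $t$ exactly when both maps \eqref{eq:maps} are isomorphisms, that is, when the corresponding summand of \eqref{eq:mackey} is invertible. By \eqref{eq:insert}, the product on $\mathsf K_{\ge t}/\mathsf K_{>t}$ therefore corresponds to
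\[
 x*y=x\,\omega_t\,y\qquad(x,y\in\cH_t).
\]

If $\omega_t$ is invertible, then $x\mapsto x\omega_t$ is an isomorphism from $(\cH_t,*)$ to $\cH_t$. An ideal with a unit is a direct factor. So (ii) gives $\mathsf K\cong\prod_t\cH_t=\cH$, by descending induction on $t$. If $\omega_t$ is not invertible, then $\{x:x\omega_t=0\}$ is a nonzero ideal of square zero in $(\cH_t,*)$. This cannot occur in a quotient of an ideal of a semisimple algebra. Hence (i) and (ii) are equivalent.

The labels of $\fC^0\simeq\Mod(\Omega\fC)$ form a subgroupoid of $\G$ with the same objects. It contains all the labels $[\sigma]$ and all the terms of $\omega$. So the algebra $\cH^0$ of $\fC^0$ is a unital subalgebra of $\cH$, and it has the same element $\omega$. In a finite-dimensional algebra, the inverse of an element is a polynomial in that element. Thus $\omega$ is invertible in $\cH$ exactly when it is invertible in $\cH^0$. This proves that (ii) and (iii) are equivalent.

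Finally, if $B$ and $A'$ centralize each other, then $B\otimes A'$ is commutative. Its blocks for which both maps \eqref{eq:maps} are isomorphisms correspond to the algebra isomorphisms $\sigma\colon A'\to B$, and such a block contributes $[\sigma]$. Under the last hypothesis we thus have $\omega=\sum_A|\Aut(A)|\,e_A$, which is invertible.
\end{proof}

In particular, every group-theoretical fusion 2-category has a semisimple rational Grothendieck ring. For $\mathbf{2Rep}(H)$ this ring is the generalized Burnside ring of \cite{GRR}. Non-degenerate examples in which the conditions fail are given in \cite{Nik,CN}.

\subsection{Two families built from the Ising category}
Let $\cP$ be an Ising braided category with simple objects $\one,\epsilon,\chi$, where $\epsilon$ is the fermion. Then $\cM=\cP\boxtimes\cP^{\mathrm{rev}}$, and we use bars for the second factor. We need the following standard facts. The connected \'etale algebras of $\cM$ are
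\[
 \one,\qquad Q=\one\oplus\epsilon\bar\epsilon,\qquad\Lambda=\one\oplus\epsilon\bar\epsilon\oplus\chi\bar\chi .
\]
The category $\cM$ has no nontrivial braided autoequivalence, and the monoidal automorphisms of its identity functor are trivial on $\epsilon$ and $\bar\epsilon$. We have $\cM_\Lambda^0=\Vect$, and $\cM_Q^0=\cZ(\Vect_{C_2})$ has simple objects $\one,\mathsf e,\mathsf m,\mathsf{em}$. The only nontrivial braided autoequivalence $\tau$ of $\cM_Q^0$ exchanges $\mathsf e$ and $\mathsf m$. It is induced by the nontrivial automorphism of $Q$. The two maps $Q\to\Lambda$ identify $\Lambda$ with $\one\oplus\mathsf e$ and with $\one\oplus\mathsf m$. All automorphisms of $\Lambda$ are trivial on $Q$.

\textbf{The bosonic family.} Let $G$ be a finite group with an involution $s$. Let $F$ be the restriction functor $\Rep(G)\to\Rep(\langle s\rangle)$, followed by the identification with the subcategory generated by $\epsilon\bar\epsilon$. Then $\cB$ has simple objects $\one,\epsilon,\bar\epsilon,\epsilon\bar\epsilon,\chi\bar\chi$, and it is not symmetric.

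The monoidal automorphisms of $F$ form the centralizer $C_G(s)$, while $F_Q$ and $F_\Lambda$ are fiber functors. By Theorem~\ref{thm:labels}, the groups of labels at $\one$, $Q$ and $\Lambda$ are $C_G(s)$, $\langle\tau\rangle\times G$ and $G$. The nontrivial automorphism of $Q$ gives the label $t=(\tau,s)$, and the automorphisms of $\Lambda$ give the identity. The simple objects are therefore
\[
 U_c=X(\one,c,\one),\qquad V_h=X(Q,(1,h),Q),\qquad W_h=X(\Lambda,h,\Lambda),
\]
for $c\in C_G(s)$ and $h\in G$, with the single relation $V_h\simeq V_{shs}$. Their products are
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & U_{c'} & V_k & W_k\\ \hline
 U_c & U_{cc'} & V_{ck} & W_{ck}\\
 V_h & V_{hc'} & V_{hk}+V_{shsk} & W_{hk}+W_{shsk}\\
 W_h & W_{hc'} & W_{hk}+W_{hsks} & 2W_{hk}+W_{hsk}
\end{array}
\end{equation}

A product with $U_c$ has a single block. The algebras $Q\otimes Q$ and $Q\otimes\Lambda$ each have two commutative blocks, which differ by inserting $t$. The identity $(1,h)\,t=t\,(1,shs)$ then gives the entries involving $V$. For the last entry, we write
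\[
 T_\Lambda\bx T_\Lambda\simeq T_\Lambda\bx_{T_Q}(T_Q\boxplus t)\bx_{T_Q}T_\Lambda
\]
and compute both terms in $\cM_Q^0$. There $F_Q$ takes values in multiples of the unit, so the labels $\Theta_p$ are trivial. The first term gives the two blocks of $(\one\oplus\mathsf e)\otimes(\one\oplus\mathsf e)$. The second gives the single, noncommutative block of $(\one\oplus\mathsf e)\otimes(\one\oplus\mathsf m)$, and it carries the element $s$ from $t$.

For $G=S_3$ there are $2+4+6=12$ simple objects. For every $G$, the positive character takes the values $1$, $2$ and $3$ on the three kinds of objects. At $\Lambda$ we have $\omega=2+s$, which is invertible. So the rational Grothendieck ring is semisimple, although $\Lambda$ does not centralize itself.

\textbf{The fermionic family.} Suppose that $G$ also has a central involution $z\ne s$. Let $F$ be the restriction functor $\Rep(G,z)\to\Rep(\langle s,z\rangle,z)$, followed by the identification with the subcategory generated by $\epsilon$ and $\bar\epsilon$. This subcategory is its own centralizer, so it is $\cB$, and $\Lambda$ no longer occurs.

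The labels at $\one$ again form $C_G(s)$. The functor $F_Q$ is now a super fiber functor onto the subcategory generated by $\mathsf{em}$. The monoidal automorphisms of the identity of $\cM_Q^0$ act on $F_Q$ through $\langle z\rangle$. So the labels at $Q$ form $\langle\tau\rangle\times G/\langle z\rangle$, and $t$ is the class of $(\tau,s)$. The fusion rules are given by the upper left $2\times2$ part of \eqref{eq:table}, with the additional relation $V_{hz}\simeq V_h$.

\appendix
\section{Bimodules over the algebras \texorpdfstring{$T_A$}{TA}}\label{app:modules}

\begin{proof}[Proof of Lemma~\ref{lem:modules}]
We begin with left modules. The category $\Hom(X,Y)$ is a $\cB$-module category through $l$. For $N\in\fC^0$, consider the functor
\[
 \Hom(N\bx X,Y)\longrightarrow\Fun_\cB\bigl(\Hom(I,N),\Hom(X,Y)\bigr),\qquad g\longmapsto\bigl(v\mapsto g\circ(v\bx1_X)\bigr).
\]
It is an equivalence for $N=I$, and hence for all $N$, because $I$ generates $\fC^0$ under direct sums and splitting of separable monads. Thus $\Hom(X,Y)$ is the internal Hom for the action of $\fC^0$ on $\fC$; see \cite{DecModule}. A left $T_A$-module structure on $X$ is an algebra morphism from $T_A$ to the internal endomorphism algebra of $X$.

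Since $\Hom(I,T_A)=\cB_A$, such a structure is a tensor functor $\tilde l_X\colon\cB_A\to\End(X)$ with a monoidal isomorphism $\tilde l_X(b\otimes A)\cong l_X(b)$ that is compatible with the half-braidings of the objects $b$. This compatibility is automatic. Indeed, on free modules both half-braidings are the image of the braiding of $\cB$, and every module is a summand of a free one. A module 1-morphism is a 1-morphism $f\colon X\to Y$ with isomorphisms $\tilde l_Y(V)f\cong f\,\tilde l_X(V)$ that are natural and monoidal in $V$ and that extend the interchanger on free modules.

Given $\tilde l_X$, apply it to the multiplication $A\otimes A\to A$. We obtain an algebra map $\hat\alpha\colon l_X(A)\to1_X$, or equivalently an algebra map $\alpha\colon A\to\lambda_X$. A module $V$ with action $\mu$ is the coequalizer of $\mu\otimes\id$ and $\id\otimes m$, as maps $V\otimes A\otimes A\to V\otimes A$. The functor $\tilde l_X$ sends these to $l_X(\mu)$ and $l_X(V)\hat\alpha$. Therefore
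\begin{equation}\label{eq:extension}
 \tilde l_X(V)\cong l_X(V)\otimes_{l_X(A)}1_X ,
\end{equation}
and the tensor structure of $\tilde l_X$ is determined by that of $l_X$. So $\alpha$ determines the module structure up to unique isomorphism. Conversely, suppose that $\alpha$ is given. We may treat the simple summands of $X$ separately. For simple $X$, the category $\cB_{\lambda_X}$ is the image of $l_X$ \cite[Lem.~3.5]{DMNO}. Extension of scalars $\cB_A\to\cB_{\lambda_X}\subset\End(X)$ along $\alpha$ is then a tensor functor of the required kind, and it induces $\alpha$.

By \eqref{eq:extension}, a 1-morphism $f$ has at most one module structure. Naturality for the multiplication of $A$ requires
\begin{equation}\label{eq:condition}
 \hat\alpha_Y\,f=f\,\hat\alpha_X\qquad\text{as maps}\quad l_Y(A)f\cong f\,l_X(A)\longrightarrow f .
\end{equation}
If \eqref{eq:condition} holds, the interchanger descends to the coequalizers \eqref{eq:extension}, and its coherence is inherited. Every 2-morphism commutes with the interchanger, and hence with these structures. So the module 1-morphisms form the full subcategory defined by \eqref{eq:condition}. For an equivalence $f$, the condition says that conjugation by $f$ carries $\hat\alpha_X$ to $\hat\alpha_Y$.

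The mirror argument describes right $T_B$-modules, in $\fC$ or in any right module 2-category over it. A bimodule is a right $T_B$-module in the 2-category of left $T_A$-modules. The 2-morphisms of the latter are those of $\fC$, so the right structure is an arbitrary algebra map $r_X(B)\to1_X$. This proves (a).

An endomorphism of $\langle A\rangle$ is an $A$-bimodule $V$ in $\cB$, with left and right actions $\mu^l$ and $\mu^r$. For the regular bimodule $T_A$, condition \eqref{eq:condition} and its mirror image read
\[
 \mu^r=\mu^l\circ c_{V,A},\qquad \mu^l=\mu^r\circ c_{A,V}.
\]
Together they say that $V$ is a local module. So the bimodule endomorphisms of $T_A$ form $\cB_A^0$, with the braiding induced from $\cB$.

Under $T_A\bx_{T_A}X\simeq X$, the endomorphism $V$ acts on a bimodule $X$ as $\tilde l_X(V)$. By (a) and \eqref{eq:extension}, the space of bimodule 2-morphisms $\tilde l_X(V)\to1_X$ is $\Hom_A(V,\lambda_X)$. The algebra $\lambda_X$ is commutative, so it is a local $A$-module and represents this functor on $\cB_A^0$. Its multiplication is the required one, because the tensor structure of $\tilde l_X$ descends from that of $l_X$. Hence $\lambda_X$ is the left algebra of the bimodule. The mirror argument applies to $\rho_X$, which proves (b).
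\end{proof}

\end{document}
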